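\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Length of finite groups and of fixed points]
{A short proof of the Khukhro--Shumyatsky theorem on the length of
finite groups and of fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a soluble group $A$, whose order is a product of $\alpha$ primes, act
coprimely on a finite group $G$. Khukhro and Shumyatsky bounded the
generalized Fitting height $h^*(G)$ and the nonsoluble length $\lambda(G)$ in
terms of $\alpha$ and the corresponding invariant of $C_G(A)$. We deduce both
theorems from one elementary lemma on permutation groups. The lemma also gives
the sharp inequality $\lambda(G)\le\lambda(C_G(A))+\alpha$, and hence a
quadratic bound for $h^*(G)$. The classification of finite simple groups is
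used only through Schreier's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite. A group is \emph{semisimple} if it is a direct product
of nonabelian simple groups. The \emph{nonsoluble length} $\lambda(G)$ is the
least number of nonsoluble factors in a normal series of $G$ whose factors are
soluble or semisimple. The \emph{generalized Fitting height} $h^*(G)$ is the
least $n$ with $F_n^*(G)=G$, where $F_0^*(G)=1$ and
$F_{i+1}^*(G)/F_i^*(G)=F^*(G/F_i^*(G))$. For soluble $G$ it is the Fitting
height, and we write $F_i$ for $F_i^*$.

Throughout, $A$ acts on $G$ by automorphisms, not necessarily faithfully, and
$(|A|,|G|)=1$. We put $h=h^*(C_G(A))$ and let $\alpha$ be the number of prime
factors of $|A|$, counted with multiplicity.

\begin{theorem}[Khukhro and Shumyatsky \cite{KhSh}]\label{main}
If $A$ is soluble, then $h^*(G)$ is bounded in terms of $h$ and $\alpha$.
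\end{theorem}

\subsection*{Previous results}
For soluble $G$ this is due to Thompson \cite{T64}, and Turull \cite{Tu}
proved the sharp bound $h+2\alpha$. For arbitrary $G$, Khukhro and Shumyatsky
built on Thompson's work to obtain
\begin{align}
F^*(C_G(A))&\le F_9^*(G)\quad\text{if $|A|$ is prime},\label{nine}\\
h^*(G)&\le 9^\alpha h+(9^\alpha-1)/8\quad\text{if $A$ is soluble},\label{oldh}\\
\lambda(G)+1&\le 2^\alpha\bigl(\lambda(C_G(A))+1\bigr).\label{oldl}
\end{align}
Their proof of Theorem~\ref{main} goes through \eqref{nine}. It is a case
analysis of $F^*(C_G(A))$ which needs, besides Schreier's conjecture, a second
consequence of the classification: the theorem of Wang and Chen \cite{WC} that
a coprime automorphism of a nonabelian simple group has a non-nilpotent
fixed-point subgroup. Their proof of \eqref{oldl} is a separate and longer
argument, which builds a chain of lifts of diagonal subgroups. I know of no
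other proofs of these results, and of no better bounds for arbitrary $G$.

\subsection*{What is new}
The new ingredient is Lemma~\ref{key}: in a permutation group normalized by a
permutation $\varphi$ of coprime prime order, the elements whose support is
disjoint from that of $\varphi$ form a subnormal subgroup. It is proved by
counting fixed points.

Section~\ref{s:main} deduces both Theorem~\ref{main} and \eqref{oldl} from
this lemma by one short induction. That proof needs neither the Wang--Chen
theorem nor any analysis of $F^*(C_G(A))$. From \cite{T64} it takes only the
bound on the Fitting height, whereas \cite{KhSh} needs the finer statement (T3)
below.

The last two sections concern constants and are not needed for
Theorem~\ref{main}. Section~\ref{s:nine} recovers \eqref{nine} and
\eqref{oldh}, again without the Wang--Chen theorem. Section~\ref{s:sharp}
removes the exponential dependence on $\alpha$:

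\begin{theorem}\label{new}
We have $\lambda(G)\le\lambda(C_G(A))+\alpha$, and equality is attained for
every pair of values of $\lambda(C_G(A))$ and $\alpha$. If $A$ is soluble,
then
\[
h^*(G)<(h+\alpha+1)(h+2\alpha+1).
\]
\end{theorem}

\section{Quoted results and notation}

The proof of Theorem~\ref{main} quotes four results.
\begin{itemize}
\item[(W)] If $K\le G$ is subnormal in $\langle K,K^g\rangle$ for every
$g\in G$, then $K$ is subnormal in $G$. This elementary criterion is due to
Wielandt \cite{W}; see also \cite[\S6.7]{KuSt}.
\item[(S)] The outer automorphism group of a nonabelian simple group is soluble
(Schreier's conjecture, a consequence of the classification).
\item[(T1)] A group with a fixed-point-free automorphism of prime order is
nilpotent \cite{T59}.
\item[(T2)] If $G$ and $A$ are soluble, then $h^*(G)\le f(h,\alpha)$ for a
function $f$ that is nondecreasing in both variables. One can take
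$f=5^\alpha\max(h,1)$ by \cite{T64}, or $f=h+2\alpha$ by \cite{Tu}.
\end{itemize}

We also use these textbook facts \cite[\S\S6.5, 8.2]{KuSt}. If
$N\trianglelefteq G$ is $A$-invariant, then $C_{G/N}(A)=C_G(A)N/N$. Every
$A$-invariant $p$-subgroup lies in an $A$-invariant Sylow $p$-subgroup, and
each of the latter meets $C_G(A)$ in a Sylow $p$-subgroup of $C_G(A)$. A
component (subnormal quasisimple subgroup) either lies in or centralizes any
given subnormal subgroup. The invariants $h^*$ and $\lambda$ do not increase on
passing to normal subgroups or quotients, they are subadditive in extensions,
and $\lambda\le h^*$.

Let $R(G)$ be the soluble radical of $G$, and let $L(G)/R(G)$ be the socle of
$\bar G=G/R(G)$. Soluble subnormal subgroups lie in $R(G)$, and
soluble-by-semisimple subnormal subgroups lie in $L(G)$. Hence
\begin{equation}\label{drop}
\lambda(G/L(G))=\lambda(G)-1\quad\text{if $G$ is not soluble.}
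\end{equation}

We assume from now on that $A$ is soluble. This loses nothing in the statements
about $\lambda$, since $G$ or $A$ is soluble by the Feit--Thompson theorem. If
$1=A_0\triangleleft\dots\triangleleft A_\alpha=A$ is a composition series, then
$A_{i+1}/A_i$ has prime order and acts on $C_G(A_i)$ with fixed-point subgroup
$C_G(A_{i+1})$. So a bound for operator groups of prime order can be
\emph{iterated} $\alpha$ times to give a bound for $A$. Accordingly,
$\langle\varphi\rangle$ will always be a group of prime order $r$ acting on the
$r'$-group $G$, and $C=C_G(\varphi)$.

\section{The permutation lemma}

\begin{lemma}\label{key}
Let the semidirect product $G\langle\varphi\rangle$ act on a finite set
$\Omega$. Let $K$ consist of the elements of $G$ that fix every point moved by
$\varphi$. Then $K$ is subnormal in $G$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. An intersection of subnormal subgroups is subnormal,
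so we may assume that $G\langle\varphi\rangle$ is transitive. Let $\Gamma$ be
the set of fixed points of $\varphi$. If $\Gamma=\varnothing$ or
$\Gamma=\Omega$, then $K$ is normal. Otherwise choose $\omega\in\Gamma$. Then
$G$ is transitive and $H=G_\omega$ is $\varphi$-invariant.

We first recall why $|\Gamma|$ divides $|\Omega|$. If $\omega g\in\Gamma$, then
the coset $Hg$ is $\varphi$-invariant and has size prime to $r$, so it meets
$C$. Thus $\Gamma=\omega C$ and $|\Gamma|=|C:C\cap H|$. For any prime $p$, take
$\varphi$-invariant Sylow $p$-subgroups $Q\le P$ of $H$ and $G$. Then
\[
|\Gamma|_p=|C\cap P:C\cap Q|\le|P:Q|=|\Omega|_p .
\]
Since $|\Omega|\equiv|\Gamma|\not\equiv0\pmod r$, the integer
$|\Omega|/|\Gamma|>1$ is congruent to $1$ modulo $r$. Therefore
$|\Omega|\ge(r+1)|\Gamma|$.

Now let $g\in G$. As $K^\varphi=K$, the subgroup
\[
J=\langle K,\ K^g,\ K^{g\varphi},\ \dots,\ K^{g\varphi^{r-1}}\rangle
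\]
is $\varphi$-invariant. Each of these $r+1$ conjugates of $K$ moves at most
$|\Gamma|$ points. So their supports either miss a point of $\Omega$, or
partition $\Omega$ into $r+1$ nonempty $J$-invariant sets. In both cases $J$ is
intransitive, so $J<G$. By induction $K$ is subnormal in $J$, and hence in
$\langle K,K^g\rangle$. Now apply (W).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

From now on $\Omega$ is the set of simple factors of $L(G)/R(G)$. The group
$G\langle\varphi\rangle$ permutes $\Omega$, and $X^\Omega$ denotes the
permutation group induced by $X\le G$. The kernel of $G\to G^\Omega$, taken
modulo $L(G)$, embeds in $\prod_{S\in\Omega}\operatorname{Out}(S)$, which is
soluble by (S). Hence
\begin{equation}\label{schreier}
\lambda(G)\le\lambda(G^\Omega)+1 .
\end{equation}

As in \cite{KhSh}, we use diagonal subgroups. For a $\varphi$-orbit
$O=\{S_1,\dots,S_r\}$ of length $r$ in $\Omega$, put
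$D_O=\bar C\cap(S_1\times\dots\times S_r)$. This subgroup is isomorphic to
$S_1$ and subnormal in $\bar C$. Moreover,
\begin{equation}\label{diag}
\text{an element of $\bar C$ that normalizes $D_O$ fixes every point of $O$.}
\end{equation}
Indeed, it stabilizes $O$ and induces on $O$ a permutation of $r'$-order that
commutes with an $r$-cycle.

\begin{lemma}\label{sub}
$L(C)^\Omega$ is subnormal in $G^\Omega$.
\end{lemma}

\begin{proof}
Let $K$ be the pointwise stabilizer in $G^\Omega$ of the points moved by
$\varphi$. The image of $L(C)$ in $\bar C$ lies in $L(\bar C)$. So it
normalizes each $D_OR(\bar C)=D_O\times R(\bar C)$, and hence each $D_O$. By
\eqref{diag}, $L(C)^\Omega\le K$. Permutations with disjoint supports commute,
so $K\le C_{G^\Omega}(\varphi)=C^\Omega$. Thus $L(C)^\Omega$ is normal in $K$,
and $K$ is subnormal in $G^\Omega$ by Lemma~\ref{key}.
\end{proof}

\begin{proof}[Proof of \eqref{oldl} and Theorem~\ref{main}]
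We show by induction on $\lambda(C)$ that $\lambda(G)\le2\lambda(C)+1$.
If $C$ is soluble, then $C^\Omega\le R(G^\Omega)$ by Lemma~\ref{sub}. So
$G^\Omega/R(G^\Omega)$ is nilpotent by (T1), and $\lambda(G)\le1$ by
\eqref{schreier}. If $C$ is not soluble, put $G_1=G^\Omega/L(G^\Omega)$. By
Lemma~\ref{sub} we have $L(C)^\Omega\le L(G^\Omega)$, so $C_{G_1}(\varphi)$ is
a quotient of $C/L(C)$. By \eqref{drop}, \eqref{schreier} and induction,
\[
\lambda(G)\le2+\lambda(G_1)\le2+2(\lambda(C)-1)+1=2\lambda(C)+1 .
\]
Iteration gives \eqref{oldl}. In particular $\lambda(G)+1\le2^\alpha(h+1)$.

By \eqref{drop}, taking radicals and socles alternately gives a characteristic
series of $G$ with $\lambda(G)$ semisimple factors and $\lambda(G)+1$ soluble
factors. For a soluble factor $V$, the group $C_V(A)$ is a normal subgroup of a
quotient of $C_G(A)$. Hence $h^*(C_V(A))\le h$, and $h^*(V)\le f(h,\alpha)$ by
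(T2). Summing over the factors gives
\begin{equation}\label{sum}
h^*(G)+1\le\bigl(\lambda(G)+1\bigr)\bigl(f(h,\alpha)+1\bigr).
\end{equation}
Thus $h^*(G)<2^\alpha(h+1)(f(h,\alpha)+1)$.
\end{proof}

\section{Recovering the original constants}\label{s:nine}

In this section only, we use the finer form of Thompson's theorem \cite{T64}:
\begin{itemize}
\item[(T3)] If $G$ is soluble, then $F(C)\le F_4(G)$.
\end{itemize}
The two applications of (T3) below follow \cite{KhSh}.

\begin{proof}[Proof of \eqref{nine} and \eqref{oldh}]
Write $X=F^*(C)=F(C)E(C)$, where $E(C)$ is the product of the components of
$C$. Put $R=R(G)$ and $L=L(G)$. If $N$ is the normal closure of $X$ in $G$,
then $X\le F^*(C_N(\varphi))$ and $F_9^*(N)\le F_9^*(G)$. By induction on $|G|$
we may therefore assume that $N=G$, and we must show that $h^*(G)\le9$.

Since $X\trianglelefteq L(C)$, Lemma~\ref{sub} shows that $X^\Omega$ is
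subnormal in $G^\Omega$. Its normal closure is $G^\Omega$, so
$X^\Omega=G^\Omega$. The image of $E(C)$ normalizes every subnormal subgroup of
$\bar C$. These include each $D_O$, and each $C_S(\varphi)$ with
$S=S^\varphi\in\Omega$. The latter groups are nontrivial by (T1). Together with
\eqref{diag}, this gives $E(C)^\Omega=1$. So $G^\Omega$ is nilpotent, and $G/L$
is soluble by (S). By (T3) the image of $X$ lies in $F_4(G/L)$, whence
$h^*(G/L)\le4$.

Let $x\in F(C)\cup E(C)$. The group $H=R\langle x\rangle$ is soluble and
$\varphi$-invariant, and $C_H(\varphi)=C_R(\varphi)\langle x\rangle$. We have
$x\in F(C_H(\varphi))$: this is clear if $x\in F(C)$, and if $x\in E(C)$ then
$x$ centralizes $C_R(\varphi)$. By (T3), $[R,x]\le R\cap F_4(H)=F_4(R)$. The
conjugates of these elements $x$ generate $G$, so $R/F_4(R)$ is central in
$G/F_4(R)$. Thus $L/F_4(R)$ is a central extension of a semisimple group, and
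$h^*(L/F_4(R))\le1$. Altogether $h^*(G)\le4+1+4$, which proves \eqref{nine}.

For arbitrary $G$, repeated use of \eqref{nine} gives $C\le F^*_{9h^*(C)}(G)$.
So $h^*(G)\le9h^*(C)+1$ by (T1), and iteration gives \eqref{oldh}.
\end{proof}

\section{The sharp bound for the nonsoluble length}\label{s:sharp}

To remove the factor $2$ lost in Section~\ref{s:main}, we carry the subgroup
$K$ of Lemma~\ref{key} through the induction.

\begin{proposition}\label{sharp}
Let $B$ be a normal subgroup of $C$ that is subnormal in $G$ and contains no
nontrivial normal subgroup of $G$. Then $\lambda(G)\le\lambda(C/B)+1$.
\end{proposition}

\begin{proof}
We use induction on $|G|$, and may assume that $G$ is not soluble. The
nonsoluble length of a subdirect product is the maximum of the lengths of its
factors. (Pull back series whose factors are alternately soluble and
semisimple, and intersect them term by term.) So by \eqref{schreier} there is
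an orbit $\Lambda$ of $G\langle\varphi\rangle$ on $\Omega$ with
$\lambda(G)\le\lambda(G^\Lambda)+1$. It suffices to prove that
$\lambda(G^\Lambda)\le\lambda(C/B)$. Note that each $S\in\Lambda$ either lies
in $\bar B$ or centralizes $\bar B$.

\emph{Case 1: $\varphi$ fixes every point of $\Lambda$.}
Then $G^\Lambda=C^\Lambda$, and this group is transitive. Suppose that $\bar B$
contains a member of $\Lambda$. Then it contains the product $N/R(G)$ of all of
them. A subnormal series from $B$ to $BR(G)$ has soluble factors, so $B$
contains every perfect subgroup of $BR(G)$. In particular it contains the last
term of the derived series of $N$. This is a nontrivial normal subgroup of $G$,
a contradiction. Hence $B^\Lambda=1$, and $G^\Lambda$ is a quotient of $C/B$.

\emph{Case 2: $\varphi$ moves a point of $\Lambda$.}
Let $K$ be the pointwise stabilizer in $G^\Lambda$ of the points of $\Lambda$
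moved by $\varphi$. It is subnormal in $G^\Lambda$ by Lemma~\ref{key}. It
commutes with $\varphi$ and is normal in $C^\Lambda$. A normal subgroup of
$G^\Lambda$ contained in $K$ is normal in the transitive group induced by
$G\langle\varphi\rangle$ and fixes a point, so it is trivial. Since
$|G^\Lambda|<|G|$, induction gives
\[
\lambda(G^\Lambda)\le\lambda(C^\Lambda/K)+1 .
\]
Let $D\ne1$ be the product of the $D_O$ over the $\varphi$-orbits
$O\subseteq\Lambda$ of length $r$. It is a semisimple normal subgroup of
$\bar C$. Let $Y$ be the group of automorphisms of $D$ induced by $C$. As
$\varphi$ centralizes $\bar B$, no factor $S$ moved by $\varphi$ lies in
$\bar B$. So $\bar B$ centralizes $D$, and $Y$ is a quotient of $C/B$. The
semisimple normal subgroup $\operatorname{Inn}(D)$ of $Y$ has trivial
centralizer, so it equals $L(Y)$. Inner automorphisms of $D$ normalize each
$D_O$, so \eqref{diag} shows that $C^\Lambda/K$ is a quotient of $Y/L(Y)$. By
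\eqref{drop},
\[
\lambda(C^\Lambda/K)+1\le\lambda(Y)\le\lambda(C/B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{new}]
Proposition~\ref{sharp} with $B=1$ gives $\lambda(G)\le\lambda(C)+1$, and
iteration gives $\lambda(G)\le\lambda(C_G(A))+\alpha\le h+\alpha$. The bound
for $h^*(G)$ follows from \eqref{sum} with Turull's $f=h+2\alpha$.

For sharpness, start with any group $G_0$ and the trivial operator group $P_0$.
Choose a prime $r\ge5$ not dividing $|G_0|$. The simple group
$S=\mathrm{SL}_2(2^r)$ has order $2^r(4^r-1)\equiv6\pmod r$, so it is an
$r'$-group. It has a field automorphism $\sigma$ of order $r$, and
$C_S(\sigma)=\mathrm{SL}_2(2)$ is soluble.

Given $P_i$ acting on $G_i$, let $G_{i+1}=S\wr G_i$ be the regular wreath
product, and put $P_{i+1}=P_i\times\langle\sigma\rangle$. Here $P_i$ acts on
$G_i$ and permutes the coordinates of the base group accordingly, while
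$\sigma$ acts on every coordinate and centralizes $G_i$. The base group is
$L(G_{i+1})$, so $\lambda(G_{i+1})=\lambda(G_i)+1$. On the other hand,
$C_{G_{i+1}}(P_{i+1})$ has a soluble normal subgroup with quotient
$C_{G_i}(P_i)$. Thus $G=G_\alpha$ and $A=P_\alpha$ satisfy $|A|=r^\alpha$,
$\lambda(C_G(A))=\lambda(G_0)$ and $\lambda(G)=\lambda(G_0)+\alpha$.
\end{proof}

\subsection*{Related work}
The formulation of Lemma~\ref{key} was suggested by Flavell's study \cite{Fl},
for soluble $G$, of when the kernel of $C_G(\varphi)$ on the fixed space
$C_V(\varphi)$ of a module $V$ is subnormal in $G$. No result of that paper is
used here.

\end{document}
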